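# Anyons in the π-flux phase of gauged lattice fermions: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann, Goller and Porta proved that weakly interacting massive lattice fermions, coupled to a $\mathbb Z_2$ gauge field, have massive monopoles, four locally indistinguishable ground states below a gap, and the braiding of the toric code. We give a short, self-contained proof of their three theorems. The fermionic gap follows from a maximum principle, the monopole mass from two moments of the hopping matrix, and the bosonic statistics of the monopoles from an antiunitary symmetry. No cluster expansion, numerical integration or theorem on the Hall conductance is used.

## 1 Introduction

Particles in the plane can obey statistics other than those of bosons and fermions [17]. On a torus, such anyons come with ground states that no local measurement can tell apart [25]. The best understood lattice examples are exactly solvable [16]. Bachmann, Goller and Porta [1] established the same picture for an interacting system,

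$$
H=-t\sum_{x\sim y}\sum_{\eta=\uparrow,\downarrow}a^*_{x\eta}\,\hat\sigma^3_{xy}\,a_{y\eta}+m\sum_x\varepsilon_xn_x+UH_{\rm int},\qquad H_{\rm int}=\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big).\tag{1.1}
$$

Here $t,m>0$, $\varepsilon_x=(-1)^{x_1+x_2}$, the first sum is over ordered pairs of neighbours, and $\hat\sigma^3_{xy}$ is a Pauli matrix on the edge $xy$.

The proof in [1] uses the fermionic cluster expansion three times: for the gap, through [5], for the energy splitting, and for local indistinguishability. It obtains the monopole mass by diagonalizing an eight-band Hamiltonian and integrating numerically. For braiding it invokes a clustering theorem and the constancy of the adiabatic curvature [14]. A later paper on a gauged Chern insulator [2] shortens the treatment of the splitting and of local observables, with superpolynomial errors in place of exponential ones. It still imports the gap and the constancy of the curvature, and evaluates the mass numerically.

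We prove all the statements of [1, Theorems 3.1, 3.2 and 3.7] without these tools. There are four steps.

1. *The gap.* We filter the free quasi-particle annihilators so that they strictly lower the interacting energy. They then annihilate every low-energy state. A maximum principle shows that their common kernel is one-dimensional, which gives uniqueness and the gap at once.
2. *Boundary conditions.* One estimate, a consequence of the gap, gives both the splitting and local indistinguishability.
3. *Monopoles.* The equality case of the reflection inequality makes the mass positive in finite volume. A second and a fourth moment keep it positive in the limit.
4. *Braiding.* The loop operators permute the ground states exactly. Their commutator is a Berry phase, which we compute using real eigenvectors.

Many ingredients are borrowed. Energy-lowering filters were used for ground state preparation in [6]. The maximum principle is a Dobrushin argument [7], in the quantum form developed in [21, 23, 4] and, for blocks, in [22]. The closest work to step 1 is [26], which bounds the mixing time of such a cooling dynamics for weakly interacting fermions. We are not aware of an earlier use of this argument to prove the gap itself; other proofs of gap stability are in [12, 5].

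Step 2 is Watanabe's argument [24], also used in [2], with a Gaussian filter as in [13]. The reflection inequality is due to Lieb [18, 20], and the chessboard method [9] was adapted to this model in [10]. For free fermions, see also the determinant bound of [27]. Step 4 uses the fact, familiar from band theory, that inversion combined with time reversal removes the Berry curvature. Everything we need beyond textbook material is proved below.

Section 2 sets up the model and Section 3 states the three theorems. They are proved in Sections 4, 5 and 6.

**Notations.** The lattice is $\Gamma=\mathbb Z_L^2$ with $L\in4\mathbb N$, and dist is the graph distance. We write $n_x=n_{x\uparrow}+n_{x\downarrow}$, $N_\Lambda=\sum_{x\in\Lambda}n_x$ and $N=N_\Gamma$. The symbol $a^\#$ means $a$ or $a^*$, and $a_\eta(\zeta)=\sum_x\bar\zeta_xa_{x\eta}$. The standard basis of $\mathbb C^\Gamma$ is $(1_x)$. Fourier transforms are $\hat f(\omega)=\int f(s)e^{-i\omega s}ds$. The positive constants $C,\kappa$ depend only on $t,m$ and may change from line to line.

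## 2 The model

### 2.1 The gauge constraint

Let $\mathcal F$ be the fermionic Fock space and $\mathcal F^+$ its even part. The Hamiltonian (1.1) acts on the tensor product of $\mathcal F$ with one qubit per edge. It commutes with the charges

$$Q_x=(-1)^{n_x}\prod_{y\sim x}\hat\sigma^1_{xy}.$$

Operators with this property are called *gauge invariant*. Set $Q_\Lambda=\prod_{x\in\Lambda}Q_x$, so that $Q_\Gamma=(-1)^N$. The physical space is the range of

$$\Pi=\prod_x\frac{1+Q_x}2=2^{-L^2}\sum_{\Lambda\subset\Gamma}Q_\Lambda,$$

and all spectral statements about $H$ refer to this space.

### 2.2 The Hamiltonian in a fixed background

A *background* $u$ assigns phases $u_{xy}=\bar u_{yx}\in U(1)$ to pairs of neighbours. Let $H(u)$ be the operator on $\mathcal F$ obtained by substituting $u_{xy}$ for $\hat\sigma^3_{xy}$. Write $E_0(u)$ for its lowest eigenvalue and $Z(u)=\operatorname{Tr}e^{-\beta H(u)}$.

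The one-particle Hamiltonian is $h=-tT+m\varepsilon$, where $T_{xy}=u_{xy}$ for neighbours and $T_{xy}=0$ otherwise. Since $T$ anticommutes with $\varepsilon$,

$$h^2=m^2+t^2T^2,\qquad m\le|h|\le M:=\sqrt{m^2+16t^2}.\tag{2.1}$$

Conjugation by $G_\lambda=\exp(i\sum_x\lambda_xn_x)$ replaces $u_{xy}$ by $e^{i\lambda_x}u_{xy}e^{-i\lambda_y}$. Up to such gauge transformations, $u$ is determined by its *fluxes*, the products around the plaquettes, and its *holonomies*, the products along the row $\mathcal C_1$ and the column $\mathcal C_2$ through the origin.

A plaquette of flux $+1$ is a *monopole*. If all fluxes are $\pm1$, the number of monopoles is even, because the product of all fluxes is $1$. Two families of backgrounds will be used.

- The *π-flux* background $(\mathbf{-1},z_1,z_2)$ has all fluxes $-1$ and holonomies $z_1,z_2$. All its rows have the same holonomy, and so do all its columns.
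- The *chessboard* background $(\sigma^*,a,b)$ has holonomies $a,b=\pm1$, flux $+1$ on $\mathcal S$ and flux $-1$ elsewhere. Here $\mathcal S$ is the set of plaquettes whose lower left corner has two even coordinates.

For a background $\sigma$ with values $\pm1$, define

$$J_\sigma\chi=2^{(L^2-1)/2}\,\Pi\,(\chi\otimes|\sigma\rangle),\qquad\chi\in\mathcal F^+.$$

The operator $Q_\Lambda$ multiplies $\chi$ by $(-1)^{N_\Lambda}$ and flips $\sigma$ on the edges leaving $\Lambda$. It leaves $\sigma$ unchanged only for $\Lambda=\emptyset$ and $\Lambda=\Gamma$. Hence $J_\sigma$ is an isometry, and $\Pi$ annihilates $\chi\otimes|\sigma\rangle$ when $\chi$ is odd. The physical space is the orthogonal sum of the ranges of the $J_\sigma$, one for each gauge class, and

$$HJ_\sigma=J_\sigma H(\sigma).\tag{2.2}$$

## 3 Results

Throughout, $|U|\le U_0$, where $U_0>0$ is small and depends only on $t$ and $m$.

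### 3.1 Spectrum and topological order

**Theorem 3.1 (Spectrum).**

1. For all $z_1,z_2\in U(1)$, the ground state of $H(\mathbf{-1},z_1,z_2)$ on $\mathcal F$ is unique and has $L^2$ particles.
2. Any two π-flux backgrounds $u,u'$ satisfy $|E_0(u)-E_0(u')|\le CL^2e^{-\kappa L}$.
3. Let $\beta>0$ and $Z_\pi=Z(\mathbf{-1},-1,-1)$. Then
$$\Delta_{\beta,L}:=-\frac1{\beta L^2}\max_{a,b=\pm1}\log\frac{Z(\sigma^*,a,b)}{Z_\pi}>0 .$$
If $u$ has fluxes $\pm1$, exactly $2k$ monopoles and arbitrary holonomies, then
$$-\beta^{-1}\log Z(u)\ge2k\Delta_{\beta,L}-\beta^{-1}\log Z_\pi.\tag{3.1}$$
In particular, $E_0(u)\ge2k\Delta_L+E_0(\mathbf{-1},-1,-1)$, where $\Delta_L=\lim_{\beta\to\infty}\Delta_{\beta,L}$. As $\beta,L\to\infty$, both $\Delta_{\beta,L}$ and $\Delta_L$ converge to a limit
$$\Delta_\infty\ge\frac{t^4}{9(m^2+4t^2)^{3/2}}-\frac{|U|}2>0.\tag{3.2}$$

Let $\psi_u$ denote the normalized ground state of $H(u)$. For $a,b=\pm1$, set $\Omega_{ab}=J_\sigma\psi_\sigma$, where $\sigma$ is a $\pm1$-valued representative of $(\mathbf{-1},a,b)$. Up to a phase, this vector is independent of the representative. Let $P_{ab}$ be the projection onto it and $P=\sum_{a,b}P_{ab}$.

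**Theorem 3.2 (Topological order).**

1. There is $\delta\ge m-C|U|^{1/3}$ such that the spectrum of $H$ on $\operatorname{Ran}P^\perp$ lies above its spectrum on $\operatorname{Ran}P$ by at least
$$\min\{2\delta,2\Delta_L\}-CL^2e^{-\kappa L}.$$
2. For every gauge invariant $O$ supported in a square independent of $L$,
$$\Big|\langle\Omega_{ab},O\Omega_{a'b'}\rangle-\delta_{aa'}\delta_{bb'}\frac{\operatorname{Tr}PO}{\operatorname{Tr}P}\Big|\le C_Oe^{-\kappa L}.$$

### 3.2 Loop operators and braiding

Let $\mathcal C^*$ be an oriented cycle of the dual lattice, and let $\alpha_{xy}=-\alpha_{yx}\in\{0,\pm1\}$ be its signed intersection with the edge $(x,y)$. The sum of $\alpha$ around each plaquette is zero. Let $H_{\mathcal C^*}(\phi)$ be (1.1) with $\hat\sigma^3_{xy}$ replaced by $e^{-i\phi\alpha_{xy}}\hat\sigma^3_{xy}$.

Write $\hat X_{\mathcal C^*}$ for the product of $\hat\sigma^1$ over the edges crossed by $\mathcal C^*$. For a chain $\mathcal C$ of edges, write $\hat Z_{\mathcal C}$ for the product of $\hat\sigma^3$ along it and $\mathcal I(\mathcal C,\mathcal C^*)$ for the intersection number.

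**Definition 3.3** ([1], following [15, 3]). Fix $0<g\le2\delta$ and a bounded real function $f$, both independent of $L$, such that $f$ decays faster than any power and $\hat f(\omega)=1/(i\omega)$ for $|\omega|\ge g$. Put

$$\mathcal K(\phi)=\int f(s)\,e^{isH_{\mathcal C^*}(\phi)}\,\partial_\phi H_{\mathcal C^*}(\phi)\,e^{-isH_{\mathcal C^*}(\phi)}\,ds.$$

Let $V$ solve $\partial_\phi V=i\mathcal KV$ with $V(0)=1$. The *loop operator* is $W_{\mathcal C^*}=\hat X_{\mathcal C^*}V(\pi)$.

The condition $g\le2\delta$ makes $g$ a lower bound for the gap during the whole flux insertion, as the construction requires.

**Theorem 3.4 (Braiding).** Let $\mathcal C_1^*,\mathcal C_2^*$ be dual cycles with $\mathcal I(\mathcal C_j,\mathcal C_l^*)\equiv\delta_{jl}\pmod 2$, and write $W_j=W_{\mathcal C_j^*}$.

1. $[W_{\mathcal C^*},P]=0$ for every dual cycle $\mathcal C^*$.
2. $\hat Z_{\mathcal C}W_{\mathcal C^*}=(-1)^{\mathcal I(\mathcal C,\mathcal C^*)}W_{\mathcal C^*}\hat Z_{\mathcal C}$ for every cycle $\mathcal C$.
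3. For $p_1,p_2\in\mathbb Z$, $a'=(-1)^{p_1}a$ and $b'=(-1)^{p_2}b$,
$$P_{a'b'}W_1^{p_1}W_2^{p_2}=W_1^{p_1}W_2^{p_2}P_{ab}.$$
4. $\|W_1^*W_2^*W_1W_2\Omega_{ab}-\Omega_{ab}\|\le Ce^{-\kappa L}$.
5. Fix $\rho>0$. Let $\mathcal C^*$ bound a set of sites that contains $x$ but not $y$, and let it stay at distance at least $\rho L$ from both. Let $\mathcal C_{xy}$ be a chain with endpoints $x,y$, and let $\xi$ be the normalization of $a^*_{x\eta}\hat Z_{\mathcal C_{xy}}a^*_{y\eta'}\Omega_{ab}$. Then
$$\frac{\langle\xi,W_{\mathcal C^*}\xi\rangle}{\langle\Omega_{ab},W_{\mathcal C^*}\Omega_{ab}\rangle}=-1+O(L^{-\infty}).$$

**Remark 3.5.** In [1], items 1, 3 and 4 are stated up to errors $O(L^{-\infty})$, and item 5 is stated for a circle around $x$. The explicit bound (3.2) replaces the numerical evaluation made there.

## 4 Proof of Theorem 3.1

### 4.1 Proof of item 1: the fermionic gap

Fix any background $u$, and write $\tau_s(A)=e^{isH(u)}Ae^{-isH(u)}$. We take $U_0\le m$ and set $v=4et+4m$. We first record a Lieb–Robinson bound [19].

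**Lemma 4.1.** Let $B$ be an even or odd fermionic operator supported in $X\subset\Gamma$. Then the graded commutator satisfies

$$\|[\tau_s(a^\#_{x\eta}),B\}\|\le2\|B\|\,e^{v|s|-\operatorname{dist}(x,X)}.$$

*Proof.* Let $\gamma_x(s)$ be the maximum of the left side over $\eta$ and $\#$. With $\bar\eta$ the opposite spin,

$$[a_{x\eta},H(u)]=\sum_yh_{xy}a_{y\eta}+U\big(n_{x\bar\eta}-\tfrac12\big)a_{x\eta}.\tag{4.1}$$

The Leibniz rule therefore gives

$$\gamma_x(s)\le\gamma_x(0)+\Big|\int_0^s\Big(t\sum_{y\sim x}\gamma_y+4m\gamma_x\Big)\Big|.$$

Apply Grönwall's inequality to $\max_xe^{\operatorname{dist}(x,X)}\gamma_x(s)$, which is at most $2\|B\|$ at $s=0$. ∎

#### 4.1.1 A maximum principle

Let $c^0_\mu$, indexed by *modes* $\mu=(x,\eta)$, satisfy the canonical anticommutation relations (CAR) and generate all operators on $\mathcal F$. Divide $\Gamma$ into a grid of rectangular *blocks*. For a block $X$, let $X^R$ be the union of the blocks within $R$ horizontal, vertical or diagonal steps of $X$. It contains at most $(2R+1)^2$ blocks. We identify a set of sites with its set of modes.

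**Lemma 4.2.** For each block $X$, each $\mu\in X$ and each $R\ge1$, let $c^R_\mu$ be an odd polynomial in the $(c^0_\nu)^\#$ with $\nu\in X^R$. Suppose that $c^R_\mu=c_\mu$ for all large $R$, and that

$$8\sum_{R\ge1}(2R+1)^4\epsilon_R<1,\qquad\epsilon_R:=\max_X\sum_{\mu\in X}\|c^R_\mu-c^{R-1}_\mu\|.\tag{4.2}$$

Then the common kernel of the $c_\mu$ has dimension at most one.

*Proof.* For an odd operator $c$, define

$$\Phi[c]A=K_0AK_0+K_1^*AK_1,\qquad K_0=\frac{1-c^*c}{1+c^*c},\qquad K_1=2c\,(1+c^*c)^{-1}.$$

The pair $K_0,K_1$ is the first column of the unitary $2(1-G)^{-1}-1$, where $G=\left(\begin{smallmatrix}0&-c^*\\c&0\end{smallmatrix}\right)$. These maps have the following properties.

- **(a)** $\Phi[c]$ is a contraction. It fixes every operator that commutes with $c$ and $c^*$. By the resolvent identity, $\|\Phi[c]-\Phi[c']\|\le4\|c-c'\|$.
- **(b)** If $c$ and $c'$ involve disjoint sets of modes, then $\Phi[c]$ and $\Phi[c']$ commute. Indeed, their operators $K_j$ commute up to signs, and the signs cancel.
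- **(c)** For $c=c^0_\mu$ we have $\Phi[c]A=cc^*Acc^*+c^*Ac$, which commutes with $c$ and $c^*$.
- **(d)** If $c\chi=c\chi'=0$, then $\langle\chi,(\Phi[c]A)\chi'\rangle=\langle\chi,A\chi'\rangle$.

Set $\Phi^R_X=\prod_{\mu\in X}\Phi[c^R_\mu]$, in a fixed order, and let $\Phi_X$ be its value for large $R$. By (a)–(c), the $\Phi^0_X$ are commuting projections, and the range of $\Phi^0_X$ commutes with all modes in $X$.

Let $n$ be the number of blocks and $\Phi=n^{-1}\sum_X\Phi_X$. We claim that $\Phi A=A$ only if $A$ is a scalar. Given such an $A$, let

$$D=\max_Y\|(1-\Phi^0_Y)A\|.$$

The operator $\prod_{Y\subset X^R}\Phi^0_YA$ lies within $(2R+1)^2D$ of $A$, and it is fixed by both $\Phi^R_X$ and $\Phi^{R-1}_X$. Hence

$$\|(\Phi^R_X-\Phi^{R-1}_X)A\|\le4\epsilon_R(2R+1)^2D.\tag{4.3}$$

Choose a block $Y$ attaining $D$, and apply $1-\Phi^0_Y$ to the identity $nA=\sum_X\Phi_XA$. For each $X$, write

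$$\Phi_X=\Phi^r_X+\sum_{R>r}(\Phi^R_X-\Phi^{R-1}_X),$$

where $r=0$ if $X=Y$, and otherwise $r+1$ is the number of steps from $X$ to $Y$.

For $X=Y$, the first term contributes zero. For $X\ne Y$, it commutes with $\Phi^0_Y$ by (b), so it contributes at most $D$. Each $R$ occurs in the remaining sums for at most $(2R+1)^2$ blocks $X$. Using (4.3) and $\|1-\Phi^0_Y\|\le2$, we obtain

$$nD\le(n-1)D+8D\sum_{R\ge1}(2R+1)^4\epsilon_R.$$

By (4.2), $D=0$. Thus $A$ commutes with all modes, which proves the claim.

It follows that the range of $\Phi-1$ has codimension one. By (d), the functional $A\mapsto\langle\chi,A\chi'\rangle$ vanishes on this range whenever $\chi,\chi'$ lie in the common kernel. All these functionals are therefore proportional, so the kernel has dimension at most one. ∎

#### 4.1.2 Energy-lowering annihilators

Let $p_+$ be the projection onto the positive spectrum of $h$.

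**Proposition 4.3.** For every background $u$, the ground state $\psi_u$ is unique and has $L^2$ particles. There is $\delta\ge\max\{m/2,\,m-C|U|^{1/3}\}$, independent of $u$ and $L$, such that the gap of $H(u)$ is at least $\delta$ on $\mathcal F$ and at least $2\delta$ on $\mathcal F^+$. Moreover,

$$\|a_\eta(\zeta)\psi_u\|\le C|U|^{2/3}\|\zeta\|\qquad\text{for }\zeta\in\operatorname{Ran}p_+.\tag{4.4}$$

*Proof.* **Free quasi-particles.** The matrix $|h|$ commutes with $\varepsilon$, and $\{h,\varepsilon\}=2m$. Hence the Foldy–Wouthuysen matrix [8]

$$w=(h+\varepsilon|h|)\big(2|h|(|h|+m)\big)^{-1/2}$$

is unitary and satisfies $hw=w\varepsilon|h|$. In particular, $h$ has $L^2/2$ eigenvalues of each sign. This proves the proposition for $U=0$, with $\delta=m$.

A function holomorphic in the right half-plane has a Taylor series about $M^2$ that converges geometrically on $[m^2,M^2]$. Since $(h^2-M^2)^n$ has range at most $2n$, this gives

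$$|w_{xy}|+|(p_+)_{xy}|\le Ce^{-\kappa\operatorname{dist}(x,y)}.\tag{4.5}$$

Define $c^0_{x\eta}=a_\eta(w1_x)$ if $\varepsilon_x=1$, and $c^0_{x\eta}=a_\eta(w1_x)^*$ if $\varepsilon_x=-1$. These operators satisfy the CAR and generate the algebra. Under the free dynamics $\tau^0_s$, each is a linear combination of terms evolving as $e^{-i\omega s}$ with $\omega\in[m,M]$.

**The filter.** Let $\ell\ge2/m$ be an integer, and put $\delta=m-1/\ell$. Fix a smooth function $\varphi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define $F$ by

$$\hat F(\omega)=\varphi\big(\ell(\omega-m)\big)-\varphi\big(\ell(\omega-M)-1\big).$$

Then $\hat F=1$ on $[m,M]$, and $\hat F=0$ on $(-\infty,\delta]$. Since $\|\hat F\|_1\le C$ and $\hat F'$ consists of two rescaled copies of $\varphi'$,

$$|F(s)|\le C,\qquad|sF(s)|\le C(1+|s|/\ell)^{-7}.\tag{4.6}$$

Set

$$c_\mu=\int F(s)\,\tau_s(c^0_\mu)\,ds=c^0_\mu+\int F(s)\,\mathcal D_\mu(s)\,ds,\qquad\mathcal D_\mu(s)=\tau_s(c^0_\mu)-\tau^0_s(c^0_\mu).$$

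The matrix element of $c_\mu$ from energy $E$ to energy $E'$ contains the factor $\hat F(E-E')$. Thus **$c_\mu$ lowers the energy by more than $\delta$.**

For fixed $\eta$, the operators $(2n_{x\bar\eta}-1)a_{x\eta}$ also satisfy the CAR. Hence $\|[a_\eta(\zeta),H_{\rm int}]\|=\|\zeta\|/2$, and Duhamel's formula gives

$$\|\mathcal D_\mu(s)\|\le|U||s|/2,\qquad\|c_\mu-c^0_\mu\|\le C|U|\ell.\tag{4.7}$$

**Localization.** Use blocks whose sides lie in $[\ell,2\ell)$, or a single block if $L<\ell$. Each contains at most $8\ell^2$ modes.

Write odd operators as polynomials in the Majorana operators $c^0_\nu+c^{0*}_\nu$ and $i(c^0_\nu-c^{0*}_\nu)$. For such a Majorana operator $\gamma$, the contraction $A\mapsto\frac12(A-\gamma A\gamma)$ deletes the monomials containing $\gamma$ and moves $A$ by $\frac12\|\{A,\gamma\}\|$. For $\mu\in X$ and $R\ge1$, let $\pi_R$ be the product of these maps over the modes outside $X^R$. Put $c^R_\mu=\pi_Rc_\mu$.

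Lemma 4.1 and (4.5) give $\|\{\mathcal D_{x\eta}(s),(c^0_{y\eta'})^\#\}\|\le Ce^{v|s|-\kappa\operatorname{dist}(x,y)}$. Sites outside $X^R$ are farther than $R\ell$ from $X$. Summing over them and using (4.7), we find

$$\|(1-\pi_R)\mathcal D_\mu(s)\|\le\min\{|U||s|,\ Ce^{v|s|-\kappa R\ell}\}.$$

Integrate against $|F|$, using the second bound for $|s|\le\kappa R\ell/2v$ and the first otherwise. By (4.6),

$$\|c_\mu-c^R_\mu\|\le C|U|\ell R^{-6}+Ce^{-\kappa R\ell/2}.$$

Together with (4.7), this bounds the left side of (4.2) by

$$C|U|\ell^3+C\ell^2e^{-\kappa\ell/2}.$$

Choose $\ell=\lfloor\kappa_0|U|^{-1/3}\rfloor$, with $\kappa_0$ so small that the first term is below $1/2$. For small $U_0$ the second term is also below $1/2$. So Lemma 4.2 applies, and $\delta\ge m-C|U|^{1/3}$.

**Conclusion.** Every $c_\mu$ annihilates all vectors of energy at most $E_0(u)+\delta$. By Lemma 4.2, these vectors form a line. This proves uniqueness and the gap on $\mathcal F$. The unique ground state is an eigenvector of $N$, and its projection is continuous in $U$. Its particle number is therefore $L^2$, as at $U=0$.

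Now let $\chi\in\mathcal F^+$ be an eigenvector of energy at most $E_0(u)+2\delta$. Then $c_\mu\chi$ has energy below $E_0(u)+\delta$, so it is a multiple of $\psi_u$. It is also odd, so it vanishes. Thus $\chi$ lies in the common kernel and is a multiple of $\psi_u$.

Finally, for $\zeta\in\operatorname{Ran}p_+$, the operator $\int F(s)\tau_s(a_\eta(\zeta))ds$ annihilates $\psi_u$. As in (4.7), it differs from $a_\eta(\zeta)$ by at most $C|U|\ell\|\zeta\|$. This gives (4.4). ∎

Item 1 of Theorem 3.1 is a special case.

### 4.2 Proof of item 2: boundary conditions

Write $\langle O\rangle_u=\langle\psi_u,O\psi_u\rangle$. A *seam* is the set of edges crossed by a straight closed line of the dual lattice.

**Proposition 4.4.** Let two π-flux backgrounds $u,u'$ agree on the edges of a square $B$ with at most $L/2$ sites per side. Then every even fermionic operator $O$ supported in $B$ satisfies

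$$|\langle O\rangle_u-\langle O\rangle_{u'}|\le C\|O\|e^{-\kappa L}.$$

*Proof.* Choose a horizontal and a vertical seam at distance at least $L/4$ from $B$. Multiplying $u$ by constant phases on these seams gives a background gauge equivalent to $u'$. The gauge transformation is constant on $B$, so it does not affect $\langle O\rangle_{u'}$. It therefore suffices to bound the derivative of $\langle O\rangle$ as the two phases are switched on linearly.

Along this path, let $\tilde H=H(u)-E_0(u)$, and let $\dot H$ be the derivative of the Hamiltonian. It is a sum of $O(L)$ hopping terms on the seams. First-order perturbation theory gives

$$\partial\langle O\rangle=-\langle\dot H\tilde H^{-1}O+O\tilde H^{-1}\dot H\rangle,\tag{4.8}$$

where $\tilde H^{-1}$ is defined to vanish on the ground state.

Let $\mathsf g$ be a centred Gaussian variable of variance $A=L/4v^2$, and put $\varrho(s)=\mathbb P(|\mathsf g|>s)$. Then

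$$\int_0^\infty\varrho(s)\sin(\omega s)\,ds=\frac{1-e^{-A\omega^2/2}}\omega,\qquad\int_0^\infty\varrho(s)e^{vs}ds\le\frac2v\,e^{L/8}.$$

By the gap, replacing $\tilde H^{-1}$ with $\int_0^\infty\varrho(s)\sin(s\tilde H)ds$ changes (4.8) by at most $CL\|O\|e^{-A\delta^2/2}$. Moreover,

$$\big\langle\dot H\sin(s\tilde H)O+O\sin(s\tilde H)\dot H\big\rangle=\tfrac i2\big\langle[\tau_s(\dot H)-\tau_{-s}(\dot H),O]\big\rangle.$$

By Lemma 4.1, the right side has modulus at most $CL\|O\|e^{vs-L/4}$. Integrating against $\varrho$ gives $|\partial\langle O\rangle|\le CL\|O\|(e^{-A\delta^2/2}+e^{-L/8})$. ∎

The energy $E_0(u)$ is a sum of $O(L^2)$ expectations of site and edge terms, each unchanged by gauge transformations of $u$. For each term, choose a gauge in which $u'$ agrees with $u$ on a plaquette containing it. Proposition 4.4 then gives item 2. The same argument shows that

$$|\langle n_x\rangle_u-\langle n_x\rangle_{u'}|\le Ce^{-\kappa L}\tag{4.9}$$

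for any two π-flux backgrounds.

### 4.3 Proof of item 3: the monopole mass

#### 4.3.1 The reflection inequality and its equality case

A *cut* is a pair of parallel seams at distance $L/2$. Let $\theta$ be the reflection exchanging the two halves of the torus, which we call left and right. Choose a gauge in which $u=1$ on the cut.

Define $u^{\rm l}$ by keeping $u$ on the left half and on the cut, and setting $u^{\rm l}_{\theta x,\theta y}=-u_{xy}$ on the right half. Define $u^{\rm r}$ symmetrically. In each of these backgrounds:

- the plaquettes along the cut have flux $-1$, and the fluxes $\pm1$ of the retained half are copied to their mirror images;
- lattice lines perpendicular to the cut have holonomy $(-1)^{L/2-1}=-1$;
- lattice lines parallel to the cut copy the holonomies of the retained half.

**Lemma 4.5.** We have $Z(u)^2\le Z(u^{\rm l})Z(u^{\rm r})$. If $Z(u^{\rm l})+Z(u^{\rm r})\le2Z(u)$, then $u$ has flux $-1$ on every plaquette along the cut.

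*Proof.* Let $\mathcal F_{\rm l}$ be the Fock space of the left half. Represent the CAR on $\mathcal F_{\rm l}\otimes\mathcal F_{\rm l}$ by

$$a_{x\eta}\mapsto(-1)^Na_{x\eta}\otimes1,\qquad a_{\theta x,\eta}\mapsto(-1)^N\otimes a^*_{x\eta},\qquad x\text{ in the left half}.$$

Since $\varepsilon_{\theta x}=-\varepsilon_x$, and $\varepsilon$ sums to zero on each half, we obtain

$$H(u)=A\otimes1+1\otimes\bar B-t\sum_\nu\mathsf a_\nu\otimes\mathsf a_\nu.$$

Here $A$ and $B$ are the left-half Hamiltonians with hopping phases $u_{xy}$ and $-u_{\theta x,\theta y}$. The bar is complex conjugation in the occupation basis. The real matrices $\mathsf a_\nu$ run over the $a^\#_{x\eta}$ with $x$ adjacent to the cut.

For $n\ge0$ and $s_0,\dots,s_n\ge0$ with sum $\beta$, let

$$\mathcal T_A(n,\nu,s)=t^{n/2}\operatorname{Tr}\big(e^{-s_0A}\mathsf a_{\nu_1}e^{-s_1A}\cdots\mathsf a_{\nu_n}e^{-s_nA}\big).$$

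Consider the $L^2$ inner product that sums over $n,\nu$ and integrates over $s$. The Dyson series in the terms on the cut reads

$$Z(u)=\langle\mathcal T_B,\mathcal T_A\rangle,\qquad Z(u^{\rm l})=\|\mathcal T_A\|^2,\qquad Z(u^{\rm r})=\|\mathcal T_B\|^2.$$

The first assertion is the Cauchy–Schwarz inequality.

The hypothesis of the second gives $\|\mathcal T_A-\mathcal T_B\|^2\le0$, so $\mathcal T_A=\mathcal T_B$ pointwise by continuity. Let $x,y$ be neighbours on the left side of a plaquette along the cut. The components $n=0$ and $n=2$ of $\mathcal T_A$ determine $\operatorname{Tr}e^{-\beta A}$ and the function

$$\mathsf G(s)=\operatorname{Tr}\big(e^{-(\beta-s)A}a_{x\uparrow}e^{-sA}a^*_{y\uparrow}\big).$$

By (4.1),

$$\mathsf G'(0)+\mathsf G'(\beta)=\operatorname{Tr}\big(e^{-\beta A}\{[A,a_{x\uparrow}],a^*_{y\uparrow}\}\big)=t\,u_{xy}\operatorname{Tr}e^{-\beta A}.$$

Thus $\mathcal T_A$ determines $u_{xy}$. Hence $u_{xy}=-u_{\theta x,\theta y}$, which says that the flux is $-1$. ∎

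Maximize $Z$ over the compact set of all backgrounds. By Lemma 4.5, every maximizer is a π-flux background, and its reflections are again maximizers. Reflecting once in each direction shows that the maximum is $Z_\pi$. A chessboard background is not a π-flux background, so $\Delta_{\beta,L}>0$.

#### 4.3.2 The chessboard bound

Let $k_{\mathcal S}(u)$ be the number of monopoles in $\mathcal S$. On the compact set of backgrounds with fluxes $\pm1$, consider

$$\Psi(u)=\log Z(u)+4\beta\Delta_{\beta,L}\,k_{\mathcal S}(u).$$

For a cut avoiding $\mathcal S$, we have $k_{\mathcal S}(u^{\rm l})+k_{\mathcal S}(u^{\rm r})=2k_{\mathcal S}(u)$. By Lemma 4.5, reflections in such cuts send maximizers of $\Psi$ to maximizers.

Take a maximizer and a plaquette of $\mathcal S$, with flux $z=\pm1$. The corner sets of the plaquettes in $\mathcal S$ partition the sites into $2\times2$ cells. Call a rectangle of cells *regular* if the plaquettes inside it have flux $z$ on $\mathcal S$ and flux $-1$ elsewhere. The chosen cell is regular.

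Reflect across the right side of a regular rectangle, retaining the half to the left of that side. This doubles the width, or produces a closed regular band if the width was at least $L/2$. Repeat until such a band is obtained, and then proceed in the same way vertically.

The horizontal steps give every row holonomy $-1$. The vertical steps preserve this and give every column holonomy $-1$. So either $(\mathbf{-1},-1,-1)$ or $(\sigma^*,-1,-1)$ maximizes $\Psi$. Since $|\mathcal S|=L^2/4$, the definition of $\Delta_{\beta,L}$ gives $\Psi\le\log Z_\pi$ for both, and hence for every background with fluxes $\pm1$.

The maps $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$ preserve $Z$ and generate a transitive action on the four translates of $\mathcal S$. If $u$ has $2k$ monopoles, we may therefore assume $4k_{\mathcal S}(u)\ge2k$. The inequality $\Psi(u)\le\log Z_\pi$ then yields (3.1).

#### 4.3.3 The infinite-volume mass

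Since $\dim\mathcal F=4^{L^2}$, we have $|\Delta_{\beta,L}-\Delta_L|\le\beta^{-1}\log4$.

For either family of backgrounds, cut the torus into squares of side $n\in4\mathbb N$ and discard the remainder. This changes $E_0/L^2$ by $O(1/n+n/L)$. The squares are gauge equivalent to each other, whatever the holonomies. Hence $E_0/L^2$ converges to a limit independent of the holonomies, and $\Delta_\infty$ exists.

As $\|H_{\rm int}\|=L^2/4$, the interaction changes $\Delta_L$ by at most $|U|/2$. It remains to treat $U=0$, and we may take $L\ge12$. Let tr be the normalized trace on $\mathbb C^\Gamma$. Counting both spins,

$$\frac{E_0}{L^2}=-\operatorname{tr}|h|=-\sqrt{m^2+4t^2}\,\operatorname{tr}\sqrt{1+qS},\qquad S=T^2-4,\qquad q=\frac{t^2}{m^2+4t^2}<\frac14.$$

Each row of $S$ has four entries of modulus one, at the displacements $\pm2e_1,\pm2e_2$. The two paths across the diagonal of a plaquette cancel if its flux is $-1$. If its flux is $+1$, they give an entry of modulus two. Therefore

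$$\text{π-flux: }\operatorname{tr}S^2=4,\quad\operatorname{tr}S^4\le36;\qquad\qquad\text{chessboard: }\operatorname{tr}S^2=8.$$

Here $36$ is the number of closed four-step walks on $\mathbb Z^2$.

In both cases $S$ anticommutes with the sign $(-1)^{\lceil x_1/2\rceil+\lfloor x_2/2\rfloor}$, so its spectrum is symmetric. Since $S\ge-4$, it follows that $\|qS\|<1$. The binomial series gives

$$\operatorname{tr}\sqrt{1+qS}=1-\frac{q^2}8\operatorname{tr}S^2-\sum_{n\ge2}\gamma_n\operatorname{tr}(qS)^{2n},\qquad\gamma_n>0,\qquad\sum_{n\ge2}\gamma_n=\frac78-\frac1{\sqrt2}<\frac{17}{100}.$$

For the chessboard this is at most $1-q^2$. For the π-flux background, using $\operatorname{tr}(qS)^{2n}\le36q^4\le\frac94q^2$, it is at least

$$1-\tfrac12q^2-\tfrac{17}{100}\cdot\tfrac94q^2\ge1-\tfrac89q^2.$$

The difference is at least $q^2/9$. This proves (3.2) and completes the proof of Theorem 3.1. ∎

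## 5 Proof of Theorem 3.2

**The spectral gap.** By (2.2), the physical spectrum is the union of the spectra of the $H(\sigma)$ on $\mathcal F^+$.

In each of the four π-flux classes, the ground state gives $\Omega_{ab}$, and Proposition 4.3 places all other levels at least $2\delta$ higher. Every other class has at least two monopoles. By Theorem 3.1(3), its spectrum lies at least $2\Delta_L$ above $E_0(\mathbf{-1},-1,-1)$. Theorem 3.1(2) bounds the spread of the four ground state energies, and item 1 follows.

**Local observables.** Let $O$ be supported on the sites and edges of a square $B$. By enlarging $C_O$, we may assume that $B$ has at most $L/2$ sites per side. Choose the four representatives so that they differ only on two seams away from $B$.

Let $\sigma,\sigma'$ represent $(a,b)$ and $(a',b')$. Since $O$ commutes with $\Pi$,

$$\langle\Omega_{ab},O\Omega_{a'b'}\rangle=\frac12\sum_{\Lambda\subset\Gamma}\big\langle\psi_\sigma\otimes\sigma,\ OQ_\Lambda\,(\psi_{\sigma'}\otimes\sigma')\big\rangle.$$

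A term vanishes unless flipping $\sigma'$ on the edges leaving $\Lambda$ reproduces $\sigma$ on all edges not in $B$. Comparing holonomies along a row and a column that avoid $B$ forces $(a,b)=(a',b')$. So the off-diagonal matrix elements are exactly zero.

If $\sigma=\sigma'$, all edges leaving $\Lambda$ must belong to $B$. Then $\Lambda$ or its complement is contained in $B$. Complementary sets give equal terms, because $\psi_\sigma$ is even. Hence

$$\langle\Omega_{ab},O\Omega_{ab}\rangle=\langle\tilde O\rangle_\sigma,\qquad\tilde O=\sum_{\Lambda\subset B}\langle\sigma|OQ_\Lambda|\sigma\rangle.$$

The operator $\tilde O$ is an even fermionic operator on $B$, of norm at most $2^{|B|}\|O\|$. It depends on $\sigma$ only through the edges of $B$, so it is the same for all four representatives. By Proposition 4.4, the four diagonal elements differ by at most $C_Oe^{-\kappa L}$. Their mean is $\operatorname{Tr}PO/\operatorname{Tr}P$, which proves item 2. ∎

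## 6 Proof of Theorem 3.4

### 6.1 Loop operators on the ground states

The unitary $V(\phi)$ is gauge invariant and commutes with every $\hat\sigma^3$. Since $\hat Z_{\mathcal C}\hat X_{\mathcal C^*}=(-1)^{\mathcal I(\mathcal C,\mathcal C^*)}\hat X_{\mathcal C^*}\hat Z_{\mathcal C}$, item 2 follows.

Let $\mathcal K^\sigma,V^\sigma$ be the restrictions of $\mathcal K,V$ to the background $\sigma$. Put $\sigma'=(-1)^\alpha\sigma$. Then

$$W_{\mathcal C^*}J_\sigma=J_{\sigma'}V^\sigma(\pi).\tag{6.1}$$

If $\sigma$ is a π-flux background, so is $e^{-i\phi\alpha}\sigma$ for every $\phi$. Let $\psi(\phi)$ be a smooth choice of its ground state.

The gap on $\mathcal F^+$ is at least $g$. The definition of $f$ and first-order perturbation theory then show that $i\mathcal K^\sigma\psi$ and $\partial_\phi\psi$ have the same component orthogonal to $\psi$. Also, $\langle\psi,\mathcal K^\sigma\psi\rangle=\hat f(0)\,\partial_\phi E_0$. Consequently,

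$$V^\sigma(\phi)\psi(0)=e^{i\vartheta(\phi)}\psi(\phi),\qquad d\vartheta=i\langle\psi,d\psi\rangle+\hat f(0)\,dE_0.\tag{6.2}$$

At $\phi=\pi$ the background is $\sigma'$. By (6.1), $W_{\mathcal C^*}\Omega_{ab}$ is therefore a phase times $\Omega_{a'b'}$, where

$$a'=(-1)^{\mathcal I(\mathcal C_1,\mathcal C^*)}a,\qquad b'=(-1)^{\mathcal I(\mathcal C_2,\mathcal C^*)}b.$$

This proves items 1 and 3.

### 6.2 Braiding two monopoles

Let $\alpha^1,\alpha^2$ be associated with $\mathcal C_1^*,\mathcal C_2^*$, and consider the backgrounds

$$u(\phi)=e^{-i(\phi_1\alpha^1+\phi_2\alpha^2)}\sigma,\qquad\phi\in[0,\pi]^2.$$

By (6.1), the vectors $W_1W_2\Omega_{ab}$ and $W_2W_1\Omega_{ab}$ are obtained by transporting $\psi_\sigma$ from $(0,0)$ to $(\pi,\pi)$ along the two halves of the boundary of this square. By (6.2), they differ by the phase

$$\omega=\oint i\langle\psi,d\psi\rangle,$$

since $dE_0$ integrates to zero. We must show that $|\omega|\le Ce^{-\kappa L}$.

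For $\mathbf k\in\mathbb R^2$, consider the π-flux background

$$u^{\mathbf k}_{x,x+e_1}=(-1)^{x_2}e^{ik_1},\qquad u^{\mathbf k}_{x,x+e_2}=e^{ik_2}.$$

Complex conjugation combined with the inversion $x\mapsto-x$ is an antiunitary involution that commutes with every $H(u^{\mathbf k})$. These Hamiltonians are therefore real symmetric matrices in one fixed basis. Their ground states are simple, so they admit a smooth real normalized choice $\chi(\mathbf k)$ on $\mathbb R^2$. Reality and normalization give $\langle\chi,d\chi\rangle=0$.

Each $\alpha^j$ sums to zero around plaquettes. It is thus the sum of a field that is constant in each lattice direction and the gradient of a function bounded by $2L$. Hence we may take

$$\psi(\phi)=G_{\lambda(\phi)}\,\chi(\mathbf k(\phi)),$$

with $\lambda$ and $\mathbf k$ affine in $\phi$ and $|\partial_{\phi_j}\lambda_x|\le2L$. Using $\oint d\lambda_x=0$, we obtain

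$$\omega=-\sum_x\oint\langle n_x\rangle_{u(\phi)}\,d\lambda_x=-\sum_x\oint\big(\langle n_x\rangle_{u(\phi)}-\langle n_x\rangle_\sigma\big)\,d\lambda_x.$$

By (4.9), $|\omega|\le CL^3e^{-\kappa L}$. This proves item 4, after decreasing $\kappa$.

### 6.3 Braiding a monopole around a fermion

Let $\Sigma=a^*_{x\eta}\hat Z_{\mathcal C_{xy}}a^*_{y\eta'}$. It anticommutes with $\hat X_{\mathcal C^*}$, because $\mathcal C_{xy}$ crosses $\mathcal C^*$ an odd number of times.

Lemma 4.1, applied in each background, and the decay of $f$ give

$$\|[V(\pi),\Sigma]\|\le\int_0^\pi\|[\mathcal K(\phi),\Sigma]\|\,d\phi\le CL^2\int|f(s)|\min\{1,e^{v|s|-\rho L}\}\,ds=O(L^{-\infty}).$$

Since $\mathcal C^*$ is a boundary, Section 6.1 gives $W_{\mathcal C^*}\Omega_{ab}=e^{i\vartheta}\Omega_{ab}$. Therefore

$$W_{\mathcal C^*}\Sigma\Omega_{ab}=-e^{i\vartheta}\Sigma\Omega_{ab}+O(L^{-\infty}).$$

It remains to bound $\|\Sigma\Omega_{ab}\|=\|a^*_{x\eta}a^*_{y\eta'}\psi_\sigma\|$ from below. We have $p_+=\frac12(1+h|h|^{-1})$, and $T|h|^{-1}$ has zero diagonal because it anticommutes with $\varepsilon$. By (2.1),

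$$(p_+)_{xx}\ge\tfrac12\big(1-m|h|^{-1}\big)_{xx}\ge\frac{t^2(T^2)_{xx}}{4M^2}=\frac{t^2}{M^2}.$$

The anticommutator of $a^*_{x\eta}$ with the contraction $a_\eta(p_+1_x)$ equals $(p_+)_{xx}$. So, for every vector $\chi$,

$$\|a^*_{x\eta}\chi\|\ge\frac{t^2}{M^2}\|\chi\|-\|a_\eta(p_+1_x)\chi\|.$$

Apply this first at $(y,\eta')$ with $\chi=\psi_\sigma$, and then at $(x,\eta)$ with $\chi=a^*_{y\eta'}\psi_\sigma$. Using (4.4),

$$\|a^*_{x\eta}a^*_{y\eta'}\psi_\sigma\|\ge\frac{t^4}{M^4}-C|U|^{2/3}-|(p_+)_{xy}|.$$

By (4.5), this is at least $t^4/2M^4$ for small $U_0$ and large $L$. Item 5 follows, and Theorem 3.4 is proved. ∎
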